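\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Asymptotic variance of normal Markov processes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the criterion of Deligiannidis, Peligrad and Utev for the asymptotically linear growth of the variance of additive functionals of a normal Markov chain. One pointwise inequality moves the problem from the unit disk to the half-line. There, one trigonometric identity reduces the Tauberian step to L\'evy's continuity theorem. The argument also covers continuous time and superlinear regular variation.
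\end{abstract}

\section{Introduction}

Consider a stationary Markov chain $(\xi_n)_{n\in\mathbb Z}$ on a general state space, with marginal law $\mu$ and transition operator $Q$ on $L^2(\mu)$. Fix a real $g\in L^2(\mu)$ of mean zero and put
\[
X_i=g(\xi_i),\qquad S_n=X_1+\dots+X_n .
\]
Throughout, the chain is \emph{normal}: $QQ^*=Q^*Q$. The spectral theorem then attaches to $g$ a finite positive measure $\nu$ on $D=\{z\in\mathbb C:|z|\le1\}$, the \emph{transition spectral measure}, which satisfies
\begin{equation}\label{cov}
\cov(X_0,X_n)=\int_D z^n\,\nu(\dd z),\qquad n\ge0 .
\end{equation}

For reversible chains, $\var(S_n)/n$ has a finite limit exactly when $\int|1-z|^{-1}\dd\nu<\infty$ (Kipnis and Varadhan \cite{KV}). For normal chains this condition is still sufficient (Gordin and Lif\v{s}ic \cite{GL}), but it is not necessary. The complete answer, Theorem~\ref{main} below, was found by Deligiannidis, Peligrad and Utev \cite[Theorem~6]{DPU}. The limit is the sum of an integral of the Poisson kernel and a term that measures the mass of $\nu$ near $1$. Recent work on the related central limit problem includes \cite{BRZ,CL}.

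The only earlier proof of Theorem~\ref{main} that we know is the original one. It starts from a martingale decomposition. It then makes five successive approximations, some on regions depending on $n$, to arrive at an integral of the Fej\'er kernel. Finally it invokes the following result, whose absolutely continuous case goes back to Hardy and Littlewood \cite{HL}.

\medskip
\noindent\textbf{Theorem A} (Deligiannidis and Utev \cite[Theorem~1.1]{DU}, linear case). \emph{For a real weakly stationary sequence with spectral measure $F$ on $[-\pi,\pi]$, one has $\var(S_n)/n\to\pi C$ if and only if $F([-x,x])/x\to C$ as $x\to0^+$.}
\medskip

The necessity half of Theorem~A is proved in \cite{DU} by a priori bounds, Helly's selection principle and the Fourier inversion of a tempered distribution. Theorem~A is in effect the case of Theorem~\ref{main} in which $\nu$ lives on the unit circle, so we do not use it. Our proof has four steps:
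\begin{enumerate}
\item a telescoping sum splits off the Poisson integral;
\item a single inequality, valid on the whole disk, replaces $z$ by its distance to $1$;
\item a second difference of the resulting integral is the Fourier transform of a finite positive measure, so that L\'evy's continuity theorem applies;
\item Markov's inequality shows that disks, wedges and boxes at $1$ give the same condition.
\end{enumerate}

The simplification lies in steps 2 and 3, which replace the chain of approximations in \cite{DPU} and the Tauberian argument of \cite{DU}, respectively. Several ingredients are borrowed. Step~1 is an algebraic form of the decomposition in \cite{DPU}, itself motivated by \cite{GL}. The use of the Poisson kernel as a dominating function, and to discard a nontangential region, also comes from \cite{DPU}. The rescaling in step~3 and the Abelian half of that step follow \cite{DU}. Taking differences of an exponent so as to apply the continuity theorem is a classical device for infinitely divisible laws; compare Feller \cite[Section~XVII.2]{Fe}.

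Sections 2 and 3 state the results in discrete and continuous time, and Section 4 proves them. The Appendix records the form of the continuity theorem that we use.

\section{Results for Markov chains}

\subsection{Linear growth of the variance}

Let $s_0=0$, $s_n(z)=1+z+\dots+z^{n-1}$, and
\[
P(z)=\frac{1-|z|^2}{|1-z|^2},\qquad
\sigma^2=\int_D P\,\dd\nu,\qquad
I_n=\frac1n\int_D|s_n|^2\,\dd\nu .
\]
We set $P(1)=0$, so that $P$ vanishes on the whole unit circle. Write points of $D$ as $z=(1-r)\ee^{\ii u}$ with $0\le r\le1$ and $-\pi<u\le\pi$, taking $u=0$ at the origin. Fix any $\kappa\ge1$ and define the following subsets of $D$:
\[
U_x=\{r\le|u|\le x\},\qquad
D_n=\{r\le 1/n,\ |u|\le\kappa/n\},\qquad
B_x=\{|1-z|\le x\}.
\]

\begin{theorem}\label{main}
\leavevmode
\begin{description}
\item[(a)] The sequence $\var(S_n)/n$ has a finite limit $K$ if and only if $\sigma^2<\infty$ and $I_n$ has a finite limit $L$. In that case $K=\sigma^2+L$.
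\item[(b)] If $\sigma^2<\infty$ and $0\le C<\infty$, the following are equivalent:
\begin{description}
\item[(i)] $I_n\to\pi C$ as $n\to\infty$;
\item[(ii)] $\nu(U_x)/x\to C$ as $x\to0^+$;
\item[(iii)] $n\nu(D_n)\to\kappa C$ as $n\to\infty$;
\item[(iv)] $\nu(B_x)/x\to C$ as $x\to0^+$.
\end{description}
\end{description}
\end{theorem}

Condition (iv) does not appear in \cite{DPU}. We shall compare each of the other three with it.

\begin{remark}
The boxes in \cite{DPU}, as in \cite{Cu}, have $\kappa=2\pi$, but the limit in (iii) is printed in \cite{DPU} as $C$, which is the value for $\kappa=1$. Theorem~\ref{main} contains both ways of repairing this slip. To see that the factor is needed, let the chain be the two-sided shift of an i.i.d.\ sequence of mean $0$ and variance $1$, and let $g$ be the zeroth coordinate. Then $\nu$ is the uniform law on the circle, $I_n=1$ and $C=1/\pi$, whereas $n\nu(D_n)\to2$ for $\kappa=2\pi$.
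\end{remark}

\subsection{Reduction to the half-line}

For $t\in\mathbb R$ and $y>0$ let
\[
k_t(y)=\frac{|1-\ee^{\ii ty}|^2}{y^2}=\frac{2(1-\cos ty)}{y^2},\qquad k_t(0)=t^2 .
\]
The first lemma says that $|s_n(z)|^2$ depends essentially on $|1-z|$ alone.

\begin{lemma}[Comparison Lemma]\label{comp}
For all $z\in D$ and $n\ge1$,
\[
\frac1n\Big|\,|s_n(z)|^2-k_n(|1-z|)\Big|\le 4P(z)+6 .
\]
\end{lemma}

The second is the half-line form of Theorem~A. For a measure $G$ on $[0,\infty)$ we abbreviate $G([0,x])$ to $G(x)$.

\begin{lemma}\label{taub}
Let $G$ be a finite measure on $[0,\infty)$, let $V(t)=\int k_t\,\dd G$, and let $0\le C<\infty$. Then $V(T)/T\to\pi C$ as $T\to\infty$ if and only if $G(x)/x\to C$ as $x\to0^+$. Here $T$ may run through either the integers or the reals.
\end{lemma}

\subsection{Superlinear growth of the variance}

A change of normalization in the proof gives the following supplement.

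\begin{proposition}\label{rv}
Let $w(T)=T^\alpha h(T)$, where $1\le\alpha<2$, $h$ is slowly varying and $w(T)/T\to\infty$. Put $c_\alpha=\Gamma(1+\alpha)\sin(\pi\alpha/2)/[\pi(2-\alpha)]$. If $\sigma^2<\infty$, then $\var(S_n)\sim w(n)$ if and only if $\nu(U_x)\sim c_\alpha x^{2-\alpha}h(1/x)$ as $x\to0^+$.
\end{proposition}

This is \cite[Proposition~8]{DPU}, with $w(T)/T\to\infty$ in place of the hypothesis $\liminf\var(S_n)/n>0$. That hypothesis is not enough: for i.i.d.\ $\xi_n$ and $\var(X_0)=1$ we have $\nu=\delta_0$ and $\var(S_n)=n$.

\section{Continuous-time Markov processes}

Now let $(\xi_t)_{t\ge0}$ be a stationary Markov process whose transition semigroup is normal and strongly continuous on $L^2(\mu)$, and let $S_T=\int_0^Tg(\xi_t)\,\dd t$. The measure $\nu$ lives on the half-plane of points $z=-r+\ii u$ with $r\ge0$, and $\cov(g(\xi_0),g(\xi_t))=\int\ee^{tz}\nu(\dd z)$. In this setting put
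\[
P(z)=-2\Re(1/z),\quad P(0)=0,\qquad \sigma^2=\int P\,\dd\nu,\qquad U_x=\{r\le|u|\le x\}.
\]
Our method also gives the corresponding result \cite[Theorem~15]{DPU}.

\begin{theorem}\label{cts}
The ratio $\var(S_T)/T$ has a finite limit $K$ as $T\to\infty$ if and only if $\sigma^2<\infty$ and $\nu(U_x)/x$ has a finite limit $C$ as $x\to0^+$. In that case $K=\sigma^2+\pi C$. Moreover, Proposition~\ref{rv} holds with $T$ in place of $n$.
\end{theorem}

\section{Proofs}

The first three proofs make up the whole argument for Theorem~\ref{main}.

\begin{proof}[Proof of Comparison Lemma~\ref{comp}]
The left side vanishes at $z=1$, and both sides are invariant under conjugation. So let $z=1-a+\ii b$ with $a,b\ge0$ and $y=|1-z|>0$. Then $0\le y-b\le a$ and $2a=1-|z|^2+y^2=(P(z)+1)y^2$. Hence
\[
|z-\ee^{\ii y}|\le|z-1-\ii y|+|\ee^{\ii y}-1-\ii y|\le 2a+\tfrac12y^2=\big(P(z)+\tfrac32\big)y^2 .
\]
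The function $\zeta\mapsto|1-\zeta^n|^2$ is $4n$-Lipschitz on $D$. Compare its values at $z$ and $\ee^{\ii y}$, and divide by $ny^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{taub}]
The number $\sqrt{V(t)}$ is the $L^2(G)$ norm of $y\mapsto\int_0^t\ee^{\ii vy}\,\dd v$, so it is a Lipschitz function of $t$. Thus it does not matter whether $T$ is an integer, and we take $T$ real. Define measures on $[0,\infty)$ by $G_T(y)=T\,G(y/T)$ and $\lambda(\dd y)=C\,\dd y$. By scaling,
\begin{equation}\label{scale}
\int k_t\,\dd G_T=\frac{V(T|t|)}{T},\qquad \int k_t\,\dd\lambda=\pi C|t| .
\end{equation}

Suppose that $V(T)/T\to\pi C$. By \eqref{scale}, $\int k_t\,\dd G_T\to\int k_t\,\dd\lambda$ for every real $t$. The identity
\[
2\cos(ty)\,k_1(y)=k_{t+1}(y)-2k_t(y)+k_{t-1}(y)
\]
then shows that the cosine transforms of the finite measures $k_1\,\dd G_T$ converge pointwise to that of $k_1\,\dd\lambda$. Apply the continuity theorem (Theorem~\ref{levy}) to the function equal to $1/k_1$ on $[0,1]$ and to $0$ elsewhere, which is bounded and is continuous except at $1$. We get $T\,G(1/T)=G_T(1)\to C$.

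Conversely, suppose that $G(x)/x\to C$. Then $G_T(y)\to Cy$ for every $y$, so $G_T\to\lambda$ weakly on each interval $[0,N]$. Since $G$ is finite, there is also an $M$ with $G_T(y)\le My$ for all $T$ and $y$. Using $k_1(y)\le4/y^2$ and Fubini's theorem,
\begin{equation}\label{tail}
\int_{(N,\infty)}k_1\,\dd G_T\le 8\int_N^\infty\frac{G_T(y)}{y^3}\,\dd y\le\frac{8M}{N}.
\end{equation}
Letting $T\to\infty$ and then $N\to\infty$ gives $V(T)/T=\int k_1\,\dd G_T\to\int k_1\,\dd\lambda=\pi C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Part (a).} By \eqref{cov} and the relation $s_j-1=zs_{j-1}$,
\[
\var(S_j)-\var(S_{j-1})=\int(2\Re s_j-1)\,\dd\nu=\int\big(|s_j|^2-|z|^2|s_{j-1}|^2\big)\,\dd\nu ,
\]
where $S_0=0$. Summing over $1\le j\le n$ gives
\[
\var(S_n)=nI_n+\sum_{j=0}^{n-1}\int|1-z^j|^2P\,\dd\nu .
\]
The last integrand is at most $4P$ and tends to $P$ everywhere as $j\to\infty$. Its integral therefore tends to $\sigma^2$, by dominated convergence if $\sigma^2<\infty$ and by Fatou's lemma otherwise. Hence
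\begin{equation}\label{split}
\var(S_n)/n-I_n\to\sigma^2\in[0,\infty].
\end{equation}
Since $I_n\ge0$, this proves (a).

\smallskip
\emph{Part (b), equivalence of (i) and (iv).} Let $G$ be the image of $\nu$ under $z\mapsto|1-z|$, so that $G(x)=\nu(B_x)$, and let $V(t)=\int k_t\,\dd G$. The left side in Lemma~\ref{comp} vanishes at $z=1$ and is at most $4/(n|1-z|^2)$ elsewhere, so it tends to $0$ pointwise. The right side is $\nu$-integrable. By dominated convergence,
\begin{equation}\label{reduce}
I_n-V(n)/n\to0 ,
\end{equation}
and Lemma~\ref{taub} gives the equivalence.

\smallskip
\emph{Part (b), equivalence of (ii), (iii) and (iv).} Let $R_x=\{r\le x/\kappa,\ |u|\le x\}$. These sets increase with $x$ and $D_n=R_{\kappa/n}$, so (iii) is equivalent to $\nu(R_x)/x\to C$. Let $E_x$ stand for either $U_x$ or $R_x$. With $y=|1-z|$ we have
\begin{equation}\label{geom}
|u|-\tfrac12u^2-r\le y\le|u|+r,\qquad r\le Py^2 .
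\end{equation}
In particular $E_x\subset B_{2x}$.

Fix $0<\varepsilon<1/(2\kappa)$ and let $W=\{r>\varepsilon|u|\}$. On $W$, \eqref{geom} gives $0<y\le(1+1/\varepsilon)Py^2$, that is, $1\le(1+1/\varepsilon)Py$. Since $P$ is integrable and vanishes where $y=0$,
\[
\nu(W\cap B_{2x})\le2x(1+1/\varepsilon)\int_{B_{2x}}P\,\dd\nu=o(x).
\]
Outside $W$, a point belongs to $E_x$ exactly when $|u|\le x$. For small $x$ we have $|u|\le2\varepsilon$ on $B_{2x}$, and then \eqref{geom} gives $(1-2\varepsilon)|u|\le y\le(1+2\varepsilon)|u|$ on $B_{2x}\setminus W$. Therefore
\begin{equation}\label{sandwich}
\nu(B_{(1-2\varepsilon)x})-o(x)\le\nu(E_x)\le\nu(B_{(1+2\varepsilon)x})+o(x).
\end{equation}
As $\varepsilon$ is arbitrarily small, $\nu(E_x)/x$ and $\nu(B_x)/x$ have the same lower limit and the same upper limit as $x\to0^+$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rv}]
By \eqref{split} and \eqref{reduce}, $\var(S_n)=V(n)+O(n)$, so we may replace $\var(S_n)$ by $V(n)$. By \eqref{sandwich}, regular variation and $x=o(x^2w(1/x))$, we may replace $\nu(U_x)$ by $G(x)$. Now run the proof of Lemma~\ref{taub} with
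\[
G_T(y)=T^2G(y/T)/w(T),\qquad \lambda([0,y])=c_\alpha y^{2-\alpha}.
\]
Since $\int_0^\infty(1-\cos y)y^{-1-\alpha}\,\dd y=\pi/[2\Gamma(1+\alpha)\sin(\pi\alpha/2)]$, the two integrals in \eqref{scale} become $V(T|t|)/w(T)$ and $|t|^\alpha$. If $V(n)\sim w(n)$, then $V(T)\sim w(T)$ along the reals, the first integral tends to the second, and $G_T(1)\to c_\alpha$ as before.

Conversely, suppose that $G_T(1)\to c_\alpha$. Then $G_T(y)\to c_\alpha y^{2-\alpha}$, and $G$ is regularly varying at $0$ with index less than $3/2$. Potter's bound \cite[Theorem~1.5.6]{BGT} gives an $x_0$ such that $G(x')\le2(x'/x)^{3/2}G(x)$ for $0<x\le x'\le x_0$. As $G$ is bounded, it follows that $G_T(y)\le My^{3/2}$ for some $M$, all $y\ge1$ and all large $T$. The bound in \eqref{tail} becomes $16M/\sqrt N$, and so $V(T)/w(T)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cts}]
Put $s_t(z)=\int_0^t\ee^{vz}\,\dd v$ and $I_T=T^{-1}\int|s_T|^2\,\dd\nu$. From $\partial_ts_t=1+zs_t$ we obtain $2\Re s_t=\partial_t|s_t|^2+|1-\ee^{tz}|^2P$. Thus
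\[
\var(S_T)=\int\!\!\int_0^T2\Re s_t\,\dd t\,\dd\nu=TI_T+\int_0^T\!\!\int|1-\ee^{tz}|^2P\,\dd\nu\,\dd t ,
\]
which yields \eqref{split} as before.

Let $y=|z|$, and assume by symmetry that $u\ge0$. Then $|z-\ii y|\le2r=Py^2$. The function $\zeta\mapsto|1-\ee^{T\zeta}|^2$ is $4T$-Lipschitz on the closed left half-plane, so
\[
\frac1T\Big|\,|s_T(z)|^2-k_T(|z|)\Big|\le4P(z).
\]
Dominated convergence gives \eqref{reduce}, now with $B_x=\{|z|\le x\}$ and $G(x)=\nu(B_x)$. The inequalities \eqref{geom} still hold and $|u|\le y$, so the proof of \eqref{sandwich} is unchanged. These three relations and Lemma~\ref{taub} give the criterion and the value of $K$. They are also all that the proof of Proposition~\ref{rv} uses about the process.
\end{proof}

\appendix
\section{The continuity theorem}

\begin{theorem}[L\'evy]\label{levy}
Let $\rho_T$ and $\rho$ be finite positive measures on $[0,\infty)$ such that $\int\cos(ty)\,\rho_T(\dd y)\to\int\cos(ty)\,\rho(\dd y)$ as $T\to\infty$, for every real $t$. Then $\int f\,\dd\rho_T\to\int f\,\dd\rho$ for every bounded Borel function $f$ that is continuous $\rho$-almost everywhere.
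\end{theorem}

Taking $t=0$ shows that the total masses converge, which settles the case $\rho=0$. Otherwise the usual continuity theorem \cite[Section~XV.3]{Fe} gives weak convergence of the normalized symmetrizations on $\mathbb R$, and the portmanteau theorem applies to $f(|y|)$.

\end{document}
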